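\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{exm}[thr]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\CC}{\mathbb C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{On the numbers of indecomposable linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

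\begin{abstract}
We prove that the number of inequivalent indecomposable linear codes of a given length over a finite field is a unimodal function of the dimension. This settles a conjecture going back to the tables of Fripertinger and Kerber. The result holds for equivalence under any group of semilinear monomial transformations, because it already holds for the corresponding permutation representations. In particular, the numbers of connected binary and ternary matroids are unimodal in the rank. The proof is based on a presentation of the Hall algebra of codes by generators and relations. This presentation also shows that the Hall algebra of equivalence classes of codes is free.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the numbers $R_{n,k}$ of equivalence classes of indecomposable linear codes of length $n$ and dimension $k$ over a finite field $\Fq$. They were introduced for $q=2$ by Slepian \cite{slepian}, who showed that a code splits uniquely into indecomposable ones. Fripertinger and Kerber \cite{fk} gave a method to compute them for any $q$. Their tables led to the conjecture that $R_{n,k}$ is unimodal in $k$ (see also \cite[Section 6.2]{book}), which to our knowledge has remained open. Duality of codes gives $R_{n,k}=R_{n,n-k}$, so the conjecture says that
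$$R_{n,1}\le R_{n,2}\le\dots\le R_{n,\lfloor n/2\rfloor}.$$

We will prove these inequalities for all $n$ and $q$, and show that they are strict for $n\ge5$. More generally, for $k<n/2$, the permutation representation of the semilinear monomial group on the indecomposable codes of dimension $k$ embeds into the one for dimension $k+1$ (Theorem \ref{main}). Therefore unimodality holds for equivalence under every subgroup. We will also see that
$$\prod_{n,k}(1-t^kz^n)^{R_{n,k}}=1-\sum_{n\ge1}p_n(t)z^n,$$
where the polynomials $p_n(t)$ are symmetric and unimodal with nonnegative coefficients. Thus the $R_{n,k}$ are the weight multiplicities of a free Lie algebra generated by a representation of $\slt$. Another consequence is that the numbers of codes without zero coordinates, also tabulated by Slepian, are unimodal.

For the numbers of all codes, unimodality is classical. It follows from Kantor's theorem \cite{kantor} on the incidence operators between Grassmannians (see also \cite{stanley}). These operators do not preserve the functions supported on indecomposable codes. They do preserve the cuspidal functions, which generate the Hall algebra of codes. We will find all relations between these generators and deform them to the relations of a Lie algebra with an action of $\slt$. This Lie algebra has the same character as the space of functions on indecomposable codes.

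The idea of passing from cuspidal functions to indecomposable objects through a Lie algebra comes from the work of Sevenhant and Van den Bergh \cite{svdb} on Hall algebras of quivers, continued in \cite{dx,bs}. Applied to the $n$-subspace quiver, that theory gives unimodality for codes up to rescaling of coordinates. The difficulty in the conjecture is that coordinates may also be permuted. We work directly with functions on Grassmannians, so that all constructions are equivariant. To find the relations we use a method from the theory of deformed Fock spaces, due to Bo\.zejko and Speicher \cite{bozejko} and to J\o rgensen, Proskurin and Samo\u{\i}lenko \cite{jps}. Up to normalization, our product is the analogue for codes of the product of matroids studied by Crapo and Schmitt \cite{cs}, see Remark \ref{minor}. In the last section we extend the main theorem to flags of codes.

\section{Preliminaries}
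\subsection{Codes}
We fix a finite field $\Fq$ and an integer $m\ge1$, and put $A=\Fq^m$. A \emph{code} on a finite set $I$ is an $\Fq$-subspace $C\subset A^I$. Its length is $|I|$. Ordinary linear codes correspond to $m=1$. The case $m>1$ includes additive codes and requires no extra work.

The subsets $J\subset I$ such that the coordinate projection onto $A^J\subset A^I$ maps $C$ to itself form a Boolean algebra. We call $C$ \emph{indecomposable} if $I\ne\emptyset$ and the only such subsets are $\emptyset$ and $I$. For any code, the atoms $I_1,\dots,I_r$ of this Boolean algebra give the unique decomposition $C=\bigoplus C_j$ into indecomposable codes $C_j\subset A^{I_j}$.

A \emph{monomial map} from $I$ to $J$ consists of a bijection $\pi:I\to J$, elements $g_i\in\GL(A)$ for $i\in I$, and a field automorphism $\sigma\in\Aut(\Fq)$. It sends $a\in A^I$ to the vector $b\in A^J$ with $b_{\pi(i)}=g_i\sigma(a_i)$. Finite sets and monomial maps form a groupoid. The automorphism group of $\{1,\dots,n\}$ in this groupoid is
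$$G_n=(\GL(A)\wr\fS_n)\rtimes\Aut(\Fq).$$
For $m=1$, the groups $\fS_n$, $\Fq^*\wr\fS_n$ and $G_n$ define the \emph{permutation}, \emph{linear} and \emph{semilinear} equivalence of codes. The numbers $R_{n,k}$ in the introduction refer to linear equivalence.

\subsection{Species}\label{species}
By a \emph{species} we mean a functor $I\mapsto X_I$ from the above groupoid to finite-dimensional graded complex vector spaces (cf.\ \cite{joyal}). Equivalently, it is a sequence of graded $G_n$-modules $X_n=\bigoplus_kX_{n,k}$, $n\ge0$. Species form a semisimple symmetric monoidal category with
$$(X\otimes Y)_I=\bigoplus_{I=J\sqcup K}X_J\otimes Y_K.$$
The symmetry involves no signs. If $X_0=0$, then the tensor algebra $T(X)$, the symmetric algebra $\Sym(X)$ and the free Lie algebra $\Lie(X)$ are again species. The Poincar\'e--Birkhoff--Witt theorem holds in this category: the enveloping algebra of a Lie algebra $\fg$ is isomorphic to $\Sym(\fg)$ as a species \cite[1.3.7]{dm}.

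Let $F_I$ be the space of complex functions on the set of codes on $I$, graded by the dimension of codes. Let $E_I\subset F_I$ consist of the functions supported on indecomposable codes. The uniqueness of the decomposition of codes means that
\begin{equation}\label{sym}
F\simeq\Sym(E).
\end{equation}

\begin{lmm}\label{cancel}
If $X_0=Y_0=0$ and $\Sym(X)\simeq\Sym(Y)$ as species, then $X\simeq Y$.
\end{lmm}
\begin{proof}
For $n\ge1$, the module $\Sym(X)_n$ is the direct sum of $X_n$ and a module determined by $X_1,\dots,X_{n-1}$. The claim follows by induction on $n$ and semisimplicity.
\end{proof}

We will use two exact symmetric monoidal functors. The first depends on a subgroup $\Gamma\subset\GL(A)$ and takes values in bigraded vector spaces:
$$X\mapsto\overline X=\bigoplus_nX_n^{\Gamma\wr\fS_n}.$$
The second is defined on \emph{ordinary} species, those on which a monomial map acts only through its bijection $\pi$. It depends on a finite-dimensional vector space $U$:
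$$X\mapsto X(U)=\bigoplus_n(X_n\otimes U^{\otimes n})^{\fS_n}.$$
By Schur--Weyl duality, an ordinary species is determined up to isomorphism by the bigraded $\GL(U)$-modules $X(U)$ for all $U$.

\subsection{Lefschetz species}
We say that a species $X$ is \emph{Lefschetz} if, for all $n$ and $k$, there is an isomorphism of $G_n$-modules $X_{n,k}\simeq X_{n,mn-k}$ and, whenever $2k<mn$, an embedding of $G_n$-modules $X_{n,k}\hookrightarrow X_{n,k+1}$.

This says that the multiplicities of each simple $G_n$-module form a symmetric unimodal sequence with center $mn/2$. Hence $X$ is Lefschetz if and only if it admits an action of $\slt$, commuting with monomial maps, such that $X_{n,k}$ has weight $2k-mn$. The tensor product of two such actions is again such an action.

The species $F$ is Lefschetz by the following result.

\begin{thr}[Kantor \cite{kantor}]\label{kantor}
Let $V$ be an $\Fq$-vector space and let $0\le k\le l\le\dim V-k$. Then the operator
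$$(\iota_{k,l}f)(C)=\sum_{C'\subset C,\ \dim C'=k}f(C')$$
from complex functions on $k$-dimensional subspaces to complex functions on $l$-dimensional subspaces is injective.
\end{thr}

\subsection{Koszul algebras}\label{koszul}
We need the following facts, see \cite{bf} and \cite[Chapters 2--4]{pp}. Exterior algebras and skew polynomial algebras are Koszul. Veronese subalgebras $\bigoplus_rY_{mr}$, Segre products $Y\circ Y'=\bigoplus_rY_r\otimes Y'_r$ and quadratic duals $Y^!$ of Koszul algebras are Koszul, and in particular quadratic. If $Y$ is Koszul, then the Koszul complex with terms $Y\otimes(Y^!_r)^*$ is a resolution of $\CC$.

\section{Hall algebra of codes}
We equip $F_I$ with the Hermitian product for which the delta functions $\delta_C$ are orthonormal. The group $\GL(A^I)$ and all monomial maps act unitarily. For a subgroup $N\subset\GL(A^I)$, we denote by $e_N$ the operator of averaging over $N$. It is the orthogonal projection onto $F_I^N$.

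Let $\bI=(I_1,\dots,I_r)$ be an ordered partition of $I$ into nonempty blocks. Put $V_j=A^{I_j}$, $d_j=\dim V_j$ and $V_{\le j}=V_1\oplus\dots\oplus V_j$. We have subgroups of $\GL(A^I)$
$$M_\bI=\prod_j\GL(V_j),\qquad N_\bI=1+\bigoplus_{i<j}\Hom(V_j,V_i),$$
and we write $e_\bI$ for $e_{N_\bI}$. For a code $C$ on $I$, let $\gr_jC$ be the projection of $C\cap V_{\le j}$ to $V_j$.

\begin{lmm}\label{orbit}
Let $C_j\subset V_j$ be codes of dimensions $k_j$. Then the set
$$O(C_1,\dots,C_r)=\{C\subset A^I\mid \gr_jC=C_j\text{ for all }j\}$$
is an $N_\bI$-orbit of cardinality $q^{\sum_{i<j}(d_i-k_i)k_j}$.
\end{lmm}
\begin{proof}
The set is stable under $N_\bI$. The codes $C$ with given $C'=C\cap V_{\le r-1}$ and $\gr_rC=C_r$ are parametrized by $\Hom(C_r,V_{\le r-1}/C')$. The group $1+\Hom(V_r,V_{\le r-1})$ acts on them transitively. Now we apply induction on $r$.
\end{proof}

\begin{dfn}
Let $F_\bI=F_{I_1}\otimes\dots\otimes F_{I_r}$. We define
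$$\mu_\bI:F_\bI\to F_I,\qquad
\delta_{C_1}\otimes\dots\otimes\delta_{C_r}\mapsto|O|^{-1/2}\sum_{C\in O}\delta_C,$$
where $O=O(C_1,\dots,C_r)$.
\end{dfn}

The map $\mu_\bI$ is $M_\bI$-equivariant. By Lemma \ref{orbit}, it is an isometry onto the space of $N_\bI$-invariants. Thus
\begin{equation}\label{isom}
\mu_\bI^*\mu_\bI=1,\qquad \mu_\bI\mu_\bI^*=e_\bI.
\end{equation}
If $\bI'$ is obtained from $\bI$ by merging the blocks $I_i$ and $I_{i+1}$, then
\begin{equation}\label{assoc}
\mu_\bI=\mu_{\bI'}\circ(1\otimes\mu_{(I_i,I_{i+1})}\otimes1).
\end{equation}
Indeed, both sides send $\delta_{C_1}\otimes\dots\otimes\delta_{C_r}$ to a positive multiple of the indicator function of $O$, and both sides are isometries.

The maps $\mu_\bI$ respect degrees and commute with monomial maps. Therefore they make $F$ an associative algebra in the category of species, with unit $F_\emptyset=\CC$. We call it the \emph{Hall algebra of codes}.

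\begin{dfn}
Let $I\ne\emptyset$. A function $f\in F_I$ is \emph{cuspidal} if $e_{(J,K)}f=0$ for every ordered partition $(J,K)$ of $I$ into two nonempty blocks. We denote the space of cuspidal functions by $P_I$ and put $P_\emptyset=0$.
\end{dfn}

By \eqref{isom}, for $I\neq\emptyset$ the space $P_I$ is the orthogonal complement of the sum of the images of the maps $\mu_{(J,K)}$. Induction on $|I|$ shows that the algebra homomorphism
$$\mu:T(P)\to F$$
is surjective.

We have $P_1=F_1$. Let $L\subset F_1$ be the subspace with basis $b_0,\dots,b_m$, where $b_k$ is the indicator function of the set of $k$-dimensional subspaces of $A$. Let $B\subset P$ be the species with $B_1=L$ and $B_n=0$ for $n\ne1$. It is ordinary. Let $P'$ be its orthogonal complement, so that $P=B\oplus P'$.

\begin{lmm}\label{cusp}
The species $P$ and $P'$ are Lefschetz.
\end{lmm}
\begin{proof}
The operators $\iota_{k,l}$ of Theorem \ref{kantor} commute with $G_n$ and with $\GL(A^n)$. In particular, they commute with all $e_{(J,K)}$ and preserve cuspidal functions. The operator $\iota_{k,mn-k}$ is bijective, since its source and target have equal dimensions, and its inverse has the same commutation properties. Hence $P$ is Lefschetz. The species $P'$ is obtained from $P$ by removing one trivial summand from $P_{1,k}$ for every $0\le k\le m$, so it is Lefschetz too.
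\end{proof}

Let $P_\bI=P_{I_1}\otimes\dots\otimes P_{I_r}\subset F_\bI$.

\begin{lmm}\label{orth}
Let $\bI,\bJ$ be ordered partitions of $I$ with different sets of blocks. Then $\mu_\bI(P_\bI)$ is orthogonal to $\mu_\bJ(P_\bJ)$.
\end{lmm}
\begin{proof}
Exchanging $\bI$ and $\bJ$ if necessary, we can assume that some block $I_a$ is not contained in a block of $\bJ$. Then, for some $c$, both sets
$$K=I_a\cap(J_1\cup\dots\cup J_c),\qquad K'=I_a\setminus K$$
are nonempty. The group $N=1+\Hom(A^{K'},A^K)$ is contained in $M_\bI\cap N_\bJ$. Let $x\in P_\bI$ and $y\in P_\bJ$. Then $e_N\mu_\bJ y=\mu_\bJ y$. On the other hand, $e_N\mu_\bI x=\mu_\bI e_Nx=0$ by cuspidality in the $a$-th factor. Since $e_N$ is self-adjoint, $\ang{\mu_\bI x,\mu_\bJ y}=0$.
\end{proof}

\section{Relations between cuspidal functions}
In this section we compute the kernel of $\mu:T(P)\to F$. Fix a set $I$ and an integer $r\ge1$, and consider the orthogonal direct sum
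$$(P^{\otimes r})_I=\bigoplus_{\bI=(I_1,\dots,I_r)}P_\bI.$$
The group $\fS_r$ acts on ordered partitions by $(w\bI)_{w(j)}=I_j$.

The map $\mu_{w\bI}^*\mu_\bI:F_\bI\to F_{w\bI}$ commutes with $M_\bI=M_{w\bI}$. The subspaces $P_\bI$ and $P_{w\bI}$ are the common kernels of the averaging operators over one and the same family of subgroups of $M_\bI$. Hence this map sends $P_\bI$ to $P_{w\bI}$. Taking the sum over all $\bI$, we obtain an operator $\tau_w$ on $(P^{\otimes r})_I$.

We denote by $\ell$ the length function on $\fS_r$ and by $s_1,\dots,s_{r-1}$ the simple transpositions. We write $\tau_i$ for $\tau_{s_i}$.

\begin{lmm}\label{braid}
We have $\tau_w^*=\tau_{w^{-1}}$ and $\|\tau_w\|\le1$. If $\ell(uw)=\ell(u)+\ell(w)$, then $\tau_{uw}=\tau_u\tau_w$.
\end{lmm}
\begin{proof}
The first two statements follow from the definition and \eqref{isom}.

Let $\bJ=w\bI$ and $\bK=uw\bI$. The condition on lengths means that no pair of blocks changes its order twice on the way from $\bI$ through $\bJ$ to $\bK$. So every pair of blocks is ordered in $\bJ$ either as in $\bI$ or as in $\bK$. Put $N'=N_\bJ\cap N_\bK$ and $N''=N_\bJ\cap N_\bI$. Counting matrix entries gives $|N'||N''|/|N'\cap N''|=|N_\bJ|$. Therefore $N_\bJ=N'N''$ and $e_\bJ=e_{N'}e_{N''}$. It follows that
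$$(\mu_\bK^*\mu_\bJ)(\mu_\bJ^*\mu_\bI)=\mu_\bK^*e_{N'}e_{N''}\mu_\bI=\mu_\bK^*\mu_\bI.\qedhere$$
\end{proof}

The next statement is essentially the main result of \cite{jps}, which builds on \cite{bozejko}. We include a proof, since our space is not a tensor power of a Hilbert space.

\begin{prp}\label{fock}
We have
$$\ker\Big(\sum_{w\in\fS_r}\tau_w\Big)=\sum_{i=1}^{r-1}\ker(1+\tau_i).$$
\end{prp}
\begin{proof}
For $K\subset\{1,\dots,r-1\}$, let $\fS_K$ be the group generated by $s_i$, $i\in K$, and let $w_K$ be its longest element. Put
$$\Sigma_K=\sum_{w\in\fS_K}\tau_w,\qquad X_K=\sum_{i\in K}\ker(1+\tau_i).$$
The operator $\Sigma_K$ is self-adjoint. We prove that $\ker\Sigma_K=X_K$ by induction on $|K|$. The case $K=\emptyset$ is trivial.

For $J\subset K$, let $\Sigma_K^J$ be the sum of $\tau_w$ over all $w\in\fS_K$ such that $\ell(ws_i)>\ell(w)$ for every $i\in J$. These elements are the shortest representatives of the cosets $w\fS_J$. Lemma \ref{braid} and inclusion--exclusion give
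\begin{equation}\label{solomon}
\Sigma_K=\Sigma_K^J\Sigma_J,\qquad \sum_{J\subset K}(-1)^{|J|}\Sigma_K^J=\tau_{w_K}.
\end{equation}
Taking $J=\{i\}$ in the first identity, we get $X_K\subset\ker\Sigma_K$.

Let $x\in\ker\Sigma_K$ be orthogonal to $X_K$. We have to show that $x=0$. For $J\subsetneq K$, the adjoint of the first identity gives $\Sigma_J(\Sigma_K^J)^*x=0$. By induction, $(\Sigma_K^J)^*x\in X_J\subset X_K$, and so $\ang{\Sigma_K^Jx,x}=0$. Since $\Sigma_K^K=1$, the second identity in \eqref{solomon} implies
$$\ang{\tau_{w_K}x,x}=(-1)^{|K|}\|x\|^2.$$
For every $i\in K$ we have $\tau_{w_K}=\tau_{w_Ks_i}\tau_i$. Therefore
$$\|x\|\le\|\tau_{w_K}x\|\le\|\tau_ix\|.$$
The operator $\tau_i$ is self-adjoint with eigenvalues in $[-1,1]$, so $x$ lies in the sum of its eigenspaces for $1$ and $-1$. As $x$ is orthogonal to the second eigenspace, $\tau_ix=x$. This holds for all $i\in K$, and we conclude that $0=\Sigma_Kx=|\fS_K|x$.
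\end{proof}

For $v>0$, let $D_v\subset L\otimes L$ be the span of the vectors
$$\rho_k=\sum_{i+j=k}v^{(m-i)j}\,b_i\otimes b_j,\qquad 0\le k\le 2m.$$
The species $B\otimes B$ is concentrated in length $2$, where it equals
$$(B_{\{1\}}\otimes B_{\{2\}})\oplus(B_{\{2\}}\otimes B_{\{1\}})=(L\otimes L)\oplus(L\otimes L).$$
The transposition in $\fS_2\subset G_2$ exchanges the two copies of $L\otimes L$. We define a subspecies
$$Z_v=\{(\rho,-\rho)\mid\rho\in D_v\}\subset B\otimes B.$$

\begin{thr}\label{presentation}
The map $\mu$ induces an isomorphism of algebras $T(P)/(Z_v)\simeq F$, where $v=q^{1/2}$.
\end{thr}
\begin{proof}
By Lemma \ref{orth}, the images of $P^{\otimes r}$ for different $r$ are orthogonal, and for $x,y\in(P^{\otimes r})_I$ we have
$$\ang{\mu x,\mu y}=\Big\langle\sum_{w\in\fS_r}\tau_wx,\,y\Big\rangle.$$
By Proposition \ref{fock}, the kernel of $\mu$ on $(P^{\otimes r})_I$ is $\sum_i\ker(1+\tau_i)$. It follows from \eqref{isom} and \eqref{assoc} that $\tau_i=1\otimes\tau\otimes1$, where $\tau$ is the operator $\tau_1$ on $P\otimes P$, applied to the factors $i$ and $i+1$. Hence the ideal $\ker\mu$ is generated by $\ker(1+\tau)$, which is the kernel of $\mu$ on $P\otimes P$. It remains to identify this kernel with $Z_v$.

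Let $x\in(P\otimes P)_I$ have components $x_{J,K}\in P_J\otimes P_K$. By Lemma \ref{orth}, we have $\mu x=0$ if and only if
\begin{equation}\label{pair}
\mu_{(J,K)}x_{J,K}=-\mu_{(K,J)}x_{K,J}
\end{equation}
for all $(J,K)$. Assume this, fix $(J,K)$, and let $f$ be the function \eqref{pair}. It is invariant under $N_{(J,K)}$ and $N_{(K,J)}$. Every elementary transvection belongs to one of these two groups or is a commutator of their elements, so they generate $\SL(A^I)$. This group is transitive on subspaces of a given dimension. Therefore $f(C)$ depends only on $\dim C$.

It follows that $x_{J,K}=\mu_{(J,K)}^*f$ is invariant under $\GL(A^J)\times\GL(A^K)$. If $J$ or $K$ has at least two elements, then cuspidality forces $x_{J,K}=0$.

Let now $|J|=|K|=1$. Every function $f$ depending only on the dimension gives a solution $(\mu_{(J,K)}^*f,-\mu_{(K,J)}^*f)$ of \eqref{pair}, and we have seen that there are no other solutions. If $f$ is the indicator function of the codes of dimension $k$, then this solution is $(\rho_k,-\rho_k)$ by Lemma \ref{orbit}.
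\end{proof}

\section{Indecomposable codes}
We are going to replace $v=q^{1/2}$ by $v=1$ in the relations, keeping the generators unchanged.

\begin{prp}\label{flat}
The isomorphism class of the species $T(P)/(Z_v)$ does not depend on $v>0$.
\end{prp}
\begin{proof}
Let $Q_v=T(B)/(Z_v)$. The relations do not involve $P'$, so
$$T(P)/(Z_v)\simeq\bigoplus_{j\ge0}Q_v\otimes(P'\otimes Q_v)^{\otimes j}.$$
It is therefore enough to prove the statement for $Q_v$. This species is ordinary. For a vector space $U$, we have
$$Q_v(U)=T(L\otimes U)/(D_v\otimes\Lambda^2U).$$

Let $Y$ be the $m$-th Veronese subalgebra of $\CC\ang{x,y}/(yx-vxy)$. We identify $Y_1$ with $L^*$, so that the basis $x^iy^{m-i}$ is dual to the basis $b_i$. Since
$$x^iy^{m-i}\cdot x^jy^{m-j}=v^{(m-i)j}x^{i+j}y^{2m-i-j},$$
the multiplication $Y_1\otimes Y_1\to Y_2$ is dual to the inclusion $D_v\subset L\otimes L$. The Segre product $Y\circ\Lambda(U^*)$ is Koszul, see Section \ref{koszul}, and its multiplication in degree two is dual to the inclusion of $D_v\otimes\Lambda^2U$. Hence $Q_v(U)$ is its quadratic dual and is Koszul as well.

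We obtain a resolution of $\CC$ with terms
$$Q_v(U)\otimes Y_r^*\otimes\Lambda^rU,\qquad r\ge0.$$
It respects the action of $\GL(U)$ and both gradings. The space $Y_r^*$ has dimension one in each degree $0,\dots,mr$, for any $v$. Taking the Euler characteristic, we see that the bigraded character of $Q_v(U)$ does not depend on $v$. This determines $Q_v$, see Section \ref{species}.
\end{proof}

The space $D_1$ consists of symmetric tensors. Therefore the symmetry of the tensor product $B\otimes B$ acts on $Z_1$ by $-1$, which means that $Z_1$ is contained in $\Lie(P)$. We define a Lie algebra in the category of species
$$\fg=\Lie(P)/(Z_1).$$

\begin{thr}\label{main}
There is an isomorphism of species $E\simeq\fg$, and this species is Lefschetz. Thus, for $k\le l\le mn-k$, the permutation representation of $G_n$ on indecomposable codes of dimension $k$ in $A^n$ embeds into the one on indecomposable codes of dimension $l$.
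\end{thr}
\begin{proof}
The enveloping algebra of $\fg$ is $T(P)/(Z_1)$. By \eqref{sym}, Theorem \ref{presentation}, Proposition \ref{flat} and the Poincar\'e--Birkhoff--Witt theorem, we have isomorphisms of species
$$\Sym(E)\simeq F\simeq T(P)/(Z_{q^{1/2}})\simeq T(P)/(Z_1)\simeq\Sym(\fg).$$
Lemma \ref{cancel} gives $E\simeq\fg$.

For $v=1$, the space $L$ is dual to the space of binary forms of degree $m$. This defines an action of $\slt$ on $B$ in which $b_k$ has weight $2k-m$. Multiplication of binary forms is equivariant, so $D_1$ and $Z_1$ are stable under this action. By Lemma \ref{cusp}, we can also choose an action of $\slt$ on $P'$ in which $P'_{n,k}$ has weight $2k-mn$. The resulting action on $P$ extends to $\Lie(P)$ by derivations and descends to $\fg$. The component $\fg_{n,k}$ has weight $2k-mn$, so $\fg$ is Lefschetz.
\end{proof}

\begin{crl}\label{unimodal}
Let $G\subset G_n$ be any subgroup and let $R^G_{n,k}$ be the number of $G$-orbits of indecomposable codes of dimension $k$ in $A^n$. Then the sequence $R^G_{n,k}$, $0\le k\le mn$, is symmetric and unimodal. If $m=1$, then
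$$R^G_{n,k-1}<R^G_{n,k}\qquad\text{for }1\le k\le n/2,\quad (n,k)\ne(4,2).$$
\end{crl}
\begin{proof}
We have $R^G_{n,k}=\dim E_{n,k}^G=\dim\fg_{n,k}^G$, and $\fg_n^G$ is an $\slt$-module. This proves the first statement.

Let $m=1$, so that $L=\CC^2$. For $k\le n/2$, the difference $R^G_{n,k}-R^G_{n,k-1}$ is the multiplicity in $\fg_n^G$ of the simple $\slt$-module of dimension $n-2k+1$. The Lie algebra $\fg$ surjects onto the ordinary species $\Lie(B)/(Z_1)$. As $Z_1$ has no nonzero $\fS_2$-invariants, the $G_n$-invariants of this quotient in length $n$ form the component $\Lie_n(\CC^2)$ of the free Lie algebra on $\CC^2$. Therefore $\Lie_n(\CC^2)$ is a subquotient of $\fg_n^G$.

By Klyachko's theorem \cite{klyachko}, the functor $\Lie_n$ contains the Schur functor of every partition of $n$, except for $(n)$ with $n>1$, $(1^n)$ with $n>2$, $(2,2)$ and $(2,2,2)$. We apply this to the partition $(n-k,k)$.
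\end{proof}

\begin{rmr}
The exception is necessary, since $R_{4,1}=R_{4,2}=1$ for $q=2$. Note also that the codes whose indecomposable summands have a prescribed multiset of lengths span an $\slt$-stable summand of $\Sym(E)_n$. So the numbers of their $G$-orbits are symmetric and unimodal too.
\end{rmr}

For equivalence classes of codes the relations disappear. Fix a subgroup $\Gamma\subset\GL(A)$. Let $W_{n,k}$ (resp.\ $R_{n,k}$) be the number of $\Gamma\wr\fS_n$-orbits of all (resp.\ indecomposable) codes of dimension $k$ in $A^n$. Put
$$W_n(t)=\sum_kW_{n,k}t^k,\qquad p_n(t)=\sum_k\dim\overline P_{n,k}\,t^k.$$
By Lemma \ref{cusp}, the polynomial $p_n(t)$ is symmetric and unimodal with center $mn/2$.

\begin{thr}\label{free}
The algebra $\overline F$ is freely generated by $\overline P$. In particular,
$$\sum_{n\ge0}W_n(t)z^n=\prod_{n,k}(1-t^kz^n)^{-R_{n,k}}=\Big(1-\sum_{n\ge1}p_n(t)z^n\Big)^{-1}.$$
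\end{thr}
\begin{proof}
The transposition in $\fS_2$ acts on $Z_v$ by $-1$, so $\overline{Z_v}=0$. Applying the functor $X\mapsto\overline X$ to Theorem \ref{presentation}, we get $\overline F\simeq T(\overline P)$. Applying it to \eqref{sym}, we get the product formula.
\end{proof}

\begin{exm}
Let $q=2$ and $m=1$. The known tables give $W_n(t)=(1+t)^n$ for $n\le5$ and
$$W_6(t)=1+6t+16t^2+22t^3+16t^4+6t^5+t^6.$$
Hence $p_1=1+t$, $p_2=\dots=p_5=0$ and $p_6=t^2+2t^3+t^4$. The weight multiplicities of $\Lie_6(\CC^2)$ are $1,2,3,2,1$. Adding the coefficients of $p_6$, we recover the numbers $1,3,5,3,1$ of indecomposable binary codes of length $6$.
\end{exm}

\begin{crl}\label{loopless}
Let $m=1$ and $n\ge1$. For each of the permutation, linear and semilinear equivalences, the numbers $S_{n,k}$ of classes of codes of length $n$ and dimension $k$ without zero coordinates are unimodal in $k$, with a maximum at $k=\lceil n/2\rceil$.
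\end{crl}
\begin{proof}
Take $\Gamma=1$ or $\Gamma=\Fq^*$. Classes of codes of length $n$ having a zero coordinate correspond bijectively to classes of codes of length $n-1$. Theorem \ref{free} gives
\begin{equation}\label{first}
\overline F_n\simeq\bigoplus_{j\ge1}\overline P_j\otimes\overline F_{n-j}.
\end{equation}
Since $p_1=1+t$, we obtain
$$\sum_kS_{n,k}t^k=W_n(t)-W_{n-1}(t)=tW_{n-1}(t)+\sum_{j\ge2}p_j(t)W_{n-j}(t).$$
The first term is symmetric and unimodal with center $(n+1)/2$. The remaining sum is symmetric and unimodal with center $n/2$, because $P$ and $F$ are Lefschetz. The coefficients of both weakly increase up to $\lceil n/2\rceil$ and weakly decrease afterwards.

For the semilinear equivalence, note that \eqref{first} commutes with $\Aut(\Fq)$. This group commutes with the actions of $\slt$ on the factors and acts trivially on $\overline P_1$. So the same argument applies to its invariants.
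\end{proof}

\begin{crl}
The number of connected binary matroids of rank $k$ on $n$ elements is unimodal in $k$, both for labelled matroids and for isomorphism classes. The number of isomorphism classes of loopless binary matroids is also unimodal in $k$. The same statements hold for ternary matroids.
\end{crl}
\begin{proof}
Binary and ternary matroids are uniquely representable over $\mathbb F_2$ and $\mathbb F_3$ respectively \cite{oxley}. So, for $q=2,3$, the representable matroids on $\{1,\dots,n\}$ correspond to the $(\Fq^*)^n$-orbits of codes in $\Fq^n$. Under this correspondence, rank is dimension, connected matroids are indecomposable codes, and loops are zero coordinates. We apply Corollaries \ref{unimodal} and \ref{loopless}.
\end{proof}

\begin{rmr}\label{minor}
For $m=1$ and a partition $(J,K)$, the codes $\gr_1C$ and $\gr_2C$ represent the contraction by $K$ and the restriction to $K$ of the matroid of $C$. Thus, for $q=2,3$ and $\Gamma=\Fq^*$, the algebra $\overline F$ is the dual of the minor coalgebra of binary or ternary matroids, up to the order of factors and up to nonzero scalars depending only on degrees. By Theorem \ref{free}, these coalgebras are cofree. Crapo and Schmitt \cite{cs} proved cofreeness for minor-closed classes of matroids that are closed under the free product. Binary and ternary matroids are not closed under it, since every uniform matroid is a free product of one-element matroids.
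\end{rmr}

\section{Flags of codes}
Fix $s\ge2$. A \emph{flag} on $I$ is a chain of subspaces
$$0=C^0\subset C^1\subset\dots\subset C^s=A^I.$$
Its type is the vector $\alpha\in\mathbb N^s$ with $\alpha_a=\dim C^a/C^{a-1}$. A flag is \emph{indecomposable} if $I\ne\emptyset$ and no coordinate projection onto $A^J$, $\emptyset\ne J\subsetneq I$, preserves all its members. Codes correspond to $s=2$. Let $E_{n,\alpha}$ be the permutation representation of $G_n$ on indecomposable flags of type $\alpha$ in $A^n$.

\begin{thr}
The space $\bigoplus_\alpha E_{n,\alpha}$ admits a polynomial action of $\GL_s(\CC)$ that commutes with $G_n$ and has $E_{n,\alpha}$ as its weight space of weight $\alpha$. In particular, if $\alpha,\beta$ are partitions of $mn$ with at most $s$ parts and $\alpha$ dominates $\beta$, then $E_{n,\alpha}$ embeds into $E_{n,\beta}$.
\end{thr}
\begin{proof}
We use $\mathbb Z^s$-graded species and let $F_I$ be the space of functions on flags. Three steps in the proof of Theorem \ref{main} have to be modified.

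First, consider Lemma \ref{orbit}. Given a flag, choose a basis of $A^I$ adapted both to it and to the filtration $V_{\le j}$. Replacing each basis vector by its last nonzero component in $\bigoplus V_j$ defines an element of $N_\bI$. This element carries the flag to the direct sum of the induced flags in the spaces $V_j$. So the flags with given induced flags, of types $\alpha^1,\dots,\alpha^r$, form one $N_\bI$-orbit. The stabilizer of the direct sum has index $q^c$, where
$$c=\sum_{i<j}\sum_{a<b}\alpha^i_b\alpha^j_a.$$

Second, we replace Theorem \ref{kantor} by Steinberg's theorem \cite{steinberg}. It says that the $\GL(A^n)$-module of functions on flags of type $\alpha$ is $\bigoplus_\lambda K_{\lambda\alpha}M^\lambda$, where the $M^\lambda$ are distinct simple modules indexed by partitions of $mn$, and the $K_{\lambda\alpha}$ are the Kostka numbers. Hence
$$F_n\simeq\bigoplus_\lambda M^\lambda\otimes\mathbb S_\lambda(\CC^s),$$
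where $\mathbb S_\lambda$ is the Schur functor. This gives an action of $\GL_s(\CC)$ on $F_n$ that commutes with $\GL(A^n)$, and therefore preserves $P_n$ and $P'_n$. It commutes with $\Aut(\Fq)$ as well. Indeed, the $\GL(A^n)$-orbit of a pair of flags is determined by the dimensions of intersections of their members, and field automorphisms preserve these dimensions.

Third, the group $\SL(A^I)$ is transitive on flags of a given type, so Theorem \ref{presentation} remains valid with the following data. The space $L$ has a basis $b_\alpha$, $|\alpha|=m$, and $D_v$ is spanned by the vectors
$$\sum_{\alpha+\beta=\gamma}v^{\sum_{a<b}\alpha_b\beta_a}\,b_\alpha\otimes b_\beta,\qquad|\gamma|=2m.$$
In Proposition \ref{flat} we take for $Y$ the $m$-th Veronese subalgebra of the algebra with generators $x_1,\dots,x_s$ and relations $x_bx_a=vx_ax_b$ for $a<b$. For $v=1$, the latter is the algebra of polynomial functions on $\CC^s$. This defines a polynomial action of $\GL_s(\CC)$ on $B$ which preserves $Z_1$.

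With this action on $B$ and the above action on $P'$, the group $\GL_s(\CC)$ acts on $\fg=\Lie(P)/(Z_1)$. The isomorphism $E\simeq\fg$ is obtained exactly as before. The last statement follows from the inequalities $K_{\lambda\alpha}\le K_{\lambda\beta}$ for $\alpha$ dominating $\beta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bf} J.~Backelin and R.~Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985), 85--97.

\bibitem{book} A.~Betten, M.~Braun, H.~Fripertinger, A.~Kerber, A.~Kohnert, and A.~Wassermann, \emph{Error-correcting linear codes: classification by isometry and applications}, Springer, Berlin, 2006.

\bibitem{bs} T.~Bozec and O.~Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. \textbf{292} (2019), 133--149.

\bibitem{bozejko} M.~Bo\.zejko and R.~Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. \textbf{300} (1994), 97--120.

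\bibitem{cs} H.~Crapo and W.~Schmitt, \emph{A unique factorization theorem for matroids}, J. Combin. Theory Ser. A \textbf{112} (2005), 222--249.

\bibitem{dm} P.~Deligne and J.~W.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, Quantum fields and strings: a course for mathematicians, vol.~1, Amer. Math. Soc., 1999, pp.~41--97.

\bibitem{dx} B.~Deng and J.~Xiao, \emph{A new approach to Kac's theorem on representations of valued quivers}, Math. Z. \textbf{245} (2003), 183--199.

\bibitem{fk} H.~Fripertinger and A.~Kerber, \emph{Isometry classes of indecomposable linear codes}, Applied algebra, algebraic algorithms and error-correcting codes, Lecture Notes in Comput. Sci., vol.~948, Springer, 1995, pp.~194--204.

\bibitem{jps} P.~E.~T.~J\o rgensen, D.~P.~Proskurin, and Yu.~S.~Samo\u{\i}lenko, \emph{The kernel of Fock representations of Wick algebras with braided operator of coefficients}, Pacific J. Math. \textbf{198} (2001), 109--122.

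\bibitem{joyal} A.~Joyal, \emph{Foncteurs analytiques et esp\`eces de structures}, Combinatoire \'enum\'erative, Lecture Notes in Math., vol.~1234, Springer, 1986, pp.~126--159.

\bibitem{kantor} W.~M.~Kantor, \emph{On incidence matrices of finite projective and affine spaces}, Math. Z. \textbf{124} (1972), 315--318.

\bibitem{klyachko} A.~A.~Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem{oxley} J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem{pp} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series, vol.~37, Amer. Math. Soc., 2005.

\bibitem{svdb} B.~Sevenhant and M.~Van den Bergh, \emph{A relation between a conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra \textbf{160} (2001), 319--332.

\bibitem{slepian} D.~Slepian, \emph{Some further theory of group codes}, Bell System Tech. J. \textbf{39} (1960), 1219--1252.

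\bibitem{stanley} R.~P.~Stanley, \emph{Quotients of Peck posets}, Order \textbf{1} (1984), 29--34.

\bibitem{steinberg} R.~Steinberg, \emph{A geometric approach to the representations of the full linear group over a Galois field}, Trans. Amer. Math. Soc. \textbf{71} (1951), 274--282.
\end{thebibliography}

\end{document}
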